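# The periodic Toda relations by cutting a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guest and Otofuji showed that the conserved quantities of the periodic Toda lattice are the relations among the divisor classes in the hypothetical quantum cohomology of the periodic flag manifold. We derive these relations from one factorization and one inequality: a path with $m\ge3$ vertices has more than $m/2$ edges. The only nonzero curve count needed is that three points determine a Möbius transformation. The proof removes one of the two assumptions of the original. It applies unconditionally to the finite flag manifold and to the type A rings of Mare and Mihalcea.

## 1. The theorem

### Setting

Fix $n\ge2$. Cohomology has complex coefficients, and degrees are halved, so divisor classes have degree 1. Juxtaposition denotes the cup product.

The periodic flag manifold $Fl=LSU_n/T$ parametrizes chains
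$$\cdots\subset W_{i-1}\subset W_i\subset\cdots,\qquad \dim W_i/W_{i-1}=1,\qquad \lambda W_{i+n}=W_i,$$
in the Grassmannian model of the loop group, where $\lambda$ is the loop variable. Let $\mathcal W_i$ be the tautological bundles. For $i\in\mathbb Z/n$ put
$$y_i=-c_1(\det\mathcal W_i),\qquad x_i=y_i-y_{i-1}=-c_1(\mathcal W_i/\mathcal W_{i-1}).$$
We use the following standard facts ([PS, Ch. 8], [Ku, Chs. 7, 11]).

- The Bruhat varieties give a basis of homology, and the Birkhoff varieties give the dual basis of cohomology. The $y_i$ are the classes of the Birkhoff divisors.
- A holomorphic map $f:\mathbb P^1\to Fl$ has a degree $d=(d_1,\dots,d_n)$, where $d_i=\langle y_i,f_*[\mathbb P^1]\rangle\ge0$. If $d_i=0$, then $W_i$ is constant along $f$.
- For nonempty $J\subset\mathbb Z/n$, let $p_J$ be the projection to the partial flag manifold that remembers only the $W_j$ with $j\in J$. The image $H_J$ of $p_J^*$ is spanned by classes of Birkhoff varieties that are unions of fibres of $p_J$.

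Guest and Otofuji work under the following hypothesis. It is their assumption (1), as spelled out in [GO, §2].

**Hypothesis (H).** Put $\deg q_i=2$. The module $H^*(Fl)[q_1,\dots,q_n]$ has a graded, commutative, associative, $\mathbb C[q]$-bilinear product with unit 1,
$$u\circ v=uv+\sum_{d\ne0}(u\circ v)_d\,q^d\qquad(u,v\in H^*(Fl)),$$
which counts curves. That is, let $\Sigma,\Sigma'$ be Birkhoff varieties and $C$ a Bruhat variety of the appropriate dimension. Then $\langle([\Sigma]\circ[\Sigma'])_d,[C]\rangle$ is the finite number of maps $f$ of degree $d$ with
$$f(0)\in g_1\Sigma,\qquad f(1)\in g_2\Sigma',\qquad f(\infty)\in g_3C,$$
for general $g_1,g_2,g_3\in LSU_n$.

Let $H^\sharp$ be the subalgebra of $H^*(Fl)$ generated by the $y_i$. Let $QH^\sharp$ be the image of the algebra homomorphism
$$\operatorname{ev}:\mathbb C[Y_1,\dots,Y_n,Q_1,\dots,Q_n]\to\big(H^*(Fl)[q],\circ\big),\qquad Y_i\mapsto y_i,\quad Q_i\mapsto q_i .$$

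Put $X_i=Y_i-Y_{i-1}$, with $Y_0=Y_n$. In terms of matrix units, the periodic Toda matrix is
$$\mathcal L=\sum_{i=1}^nX_iE_{ii}+\sum_{i=1}^{n-1}(Q_iE_{i,i+1}-E_{i+1,i})+z^{-1}Q_nE_{n1}-zE_{1n}.$$
Write the $z$-independent part of $\det(\mu+\mathcal L)$ as
$$P=\mu^n+\sum_{k=0}^{n-1}P_n^k\,\mu^k.$$
The $P_n^k$ are the conserved quantities of the periodic Toda lattice.

**Theorem 1.** *Under* (H), *the map* $\operatorname{ev}$ *induces an isomorphism*
$$\mathbb C[Y_1,\dots,Y_n,Q_1,\dots,Q_n]/(P_n^0,\dots,P_n^{n-1})\;\cong\;QH^\sharp .$$
*Moreover, $QH^\sharp$ is isomorphic to $H^\sharp\otimes\mathbb C[q]$ as a graded $\mathbb C[q]$-module.*

### Previous proofs

The first assertion is the main result of [GO]. The second is their assumption (2).

Their proof evaluates a family of quantum monomials in the $y_i$ by two nested inductions. A borderline case needs a further Gromov–Witten calculation on products of projective lines. They convert the result into a differential operator formula for monomials in the $x_i$, and then match this formula with the Toda determinant by cofactor expansions.

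Mare [M1] proved an axiomatic version in types A, B and C. Following Kim [Ki], he used quantum differential equations and the integrability of the quantum Toda lattice. In [M2] he constructed a related ring from a $\mathcal D$-module.

Mare and Mihalcea [MM] rigorously constructed two rings, recalled in §3, and obtained the Toda presentation of one of them by Kim's method. Their work covers all Lie types. They also found that their divisor operators commute in general only modulo $q_1\cdots q_n$, so (H) cannot be taken for granted in degrees with all $d_j>0$. Theorem 1 is conditional on (H), as the original is, but our proof uses no curve counts in those degrees.

### What is new

The new argument is the proof of Proposition 3. To show that a monomial $q^d$ does not occur in $\operatorname{ev}(P)$, we set all the variables absent from $q^d$ to zero at once. Then $P$ factors into blocks. Blocks of size one or two act by cup product. The remaining blocks have too small a degree to produce $q^d$, so they never have to be evaluated.

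This eliminates the nested inductions, the borderline calculation, the differential operators and the cofactor expansions of [GO]. Assumption (2) is not needed. Nor are flat connections, quantum integrability, equivariant cohomology, or the known presentation for the finite flag manifold.

Several ingredients are older, and we reprove those we use.

- Splitting the Toda matrix by setting a parameter to zero goes back to the inductive, equivariant argument of Givental and Kim [GK].
- Lemma 2(a) is the linearity of vertical quantum cohomology over the base, as in [AS]. Its proof is the reparametrization argument that [GO] use for the classes $y_i^m$.
- The count in Lemma 2(b), and the idea of comparing divisibility with degree, appear in [GO].
- Section 2.4 is a form of the argument of Siebert and Tian [ST].

## 2. Proof of Theorem 1

### 2.1. The classical ring

Let $F_n=SU_n/T$. The map $\gamma T\mapsto(\gamma(1)T,\gamma SU_n)$ is a homeomorphism $Fl\to F_n\times\Omega SU_n$. The $x_i$ come from characters of $T$, so they are pulled back from the standard generators of $H^*(F_n)$. The class $y_n$ is pulled back from a nonzero class on $\Omega SU_n$, whose cohomology is a polynomial algebra [Bo].

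Since $y_i=y_n+x_1+\dots+x_i$, the Künneth formula shows that $H^\sharp$ is the polynomial ring $H^*(F_n)[y_n]$. Borel's presentation of $H^*(F_n)$ now gives
$$H^\sharp\cong\mathbb C[Y_1,\dots,Y_n]/(e_1(X),\dots,e_n(X)),\tag{1}$$
where the $e_k$ are the elementary symmetric polynomials. In particular, $\prod_i(\mu+x_i)=\mu^n$.

### 2.2. Two facts about curves

**Lemma 2.**

(a) *If $u\in H_J$, then $u\circ v\equiv uv$ modulo $(q_j:j\in J)$, for every $v$.*

(b) *We have $x_i\circ x_{i+1}+q_i\equiv x_ix_{i+1}$ modulo $(q_{i-1},q_{i+1})$.*

*Proof.* (a) By linearity, take $u=[\Sigma]$ and $v=[\Sigma']$, where $\Sigma$ is a union of fibres of $p_J$. Then $g_1\Sigma$ is also a union of fibres. Suppose $d\neq0$ and $d_j=0$ for all $j\in J$.

Any map $f$ counted by $(u\circ v)_d$ lies in a fibre of $p_J$, and hence lies entirely in $g_1\Sigma$. So all its reparametrizations fixing $1$ and $\infty$ are counted too. There are infinitely many of these, whereas the count is finite. Thus no such $f$ exists, and $(u\circ v)_d=0$.

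(b) By (a), the classes $y_{i\pm1}$ act by cup product modulo $(q_{i-1},q_{i+1})$. Therefore
$$x_i\circ x_{i+1}-x_ix_{i+1}\equiv-(y_i\circ y_i-y_i^2).$$
By (a) with $J=\{i\}$ and the grading, $y_i\circ y_i-y_i^2=a\,q_i$ for a number $a$.

A map counted by $a$ sends $\infty$ to a given flag and moves only $W_i$, with degree one. It is therefore an isomorphism onto the line $\mathbb P(W_{i+1}/W_{i-1})$ through that flag. A general translate of the divisor of class $y_i$ meets this line in one general point. So the conditions prescribe three distinct values $f(0),f(1),f(\infty)$, and $a=1$. ∎

### 2.3. The Toda relations hold

Consider the cycle with vertex set $\mathbb Z/n$, in which edge $i$ joins $i$ to $i+1$. A *matching* is a set of pairwise disjoint edges.

In the permutation expansion of $\det(\mu+\mathcal L)$, the two rotations of the cycle give the terms in $z^{\pm1}$. Every other contributing permutation is a product of transpositions along a matching, and the transposition along edge $i$ contributes $Q_i$. Hence
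$$P=\sum_{\text{matchings }M}\ \prod_{i\in M}Q_i\prod_{k\text{ not covered by }M}(\mu+X_k).\tag{2}$$
For $n=2$ the cycle has two edges, and (2) is the direct computation $P=(\mu+X_1)(\mu+X_2)+Q_1+Q_2$.

For a subgraph $B$, let $P_B$ be the sum (2) formed in $B$. With $\deg\mu=1$, it is homogeneous of degree $|B|$, the number of vertices of $B$.

**Proposition 3.** $\operatorname{ev}(P)=\mu^n$.

*Proof.* At $q=0$ we get $\prod_i(\mu+x_i)=\mu^n$. Fix $d\ne0$. We must show that $q^d$ does not occur in $\operatorname{ev}(P)$.

Since $\deg P=n<\deg(q_1\cdots q_n)$, we may assume that $J=\{j:d_j=0\}$ is nonempty. Set $Q_j$ and $q_j$ to zero for all $j\in J$. This does not change the coefficient of $q^d$. In (2) it deletes the edges in $J$, cutting the cycle into paths $B$, so that
$$P=\prod_BP_B .$$
Call a path *short* if it has one or two vertices, and *long* otherwise.

*Short paths act by cup product.* If $B=\{i\}$, then $i-1,i\in J$, and $\operatorname{ev}(P_B)=\mu+x_i$ lies in $H_J[\mu]$. If $B=\{i,i+1\}$, then $i-1,i+1\in J$, and Lemma 2(b) gives
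$$\operatorname{ev}(P_B)=(\mu+x_i)\circ(\mu+x_{i+1})+q_i=(\mu+x_i)(\mu+x_{i+1}).$$
The coefficients are the Chern classes of $(\mathcal W_{i+1}/\mathcal W_{i-1})^*$, so this too lies in $H_J[\mu]$. By Lemma 2(a), all these factors act by cup product. Thus
$$\operatorname{ev}(P)=c\cdot\operatorname{ev}\Big(\prod_{B\text{ long}}P_B\Big),$$
where $c\in H_J[\mu]$ does not involve $q$, and the dot is the cup product.

*Long paths have too small a degree.* A long path has $|B|-1>|B|/2$ edges, and $d_j\ge1$ on each of them. Hence
$$\deg\prod_{B\text{ long}}P_B=\sum_{B\text{ long}}|B|<2\sum_jd_j=\deg q^d .$$
This also holds if there are no long paths, because $d\neq0$. So $q^d$ does not occur. ∎

### 2.4. There are no other relations

Let $A=\mathbb C[Y,Q]/(P_n^0,\dots,P_n^{n-1})$. By Proposition 3, $\operatorname{ev}$ induces a surjection $A\to QH^\sharp$. By (1) and (2), $A/(Q_1,\dots,Q_n)\cong H^\sharp$.

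Choose monomials $b_s$ in the $Y_i$ whose cup product values form a basis of $H^\sharp$. Every homogeneous element of $A$ is a linear combination of the $b_s$ plus a sum $\sum_jQ_ja_j$, where the $a_j$ have lower degree. So the $b_s$ span $A$ over $\mathbb C[Q]$.

The elements $\operatorname{ev}(b_s)$ are linearly independent over $\mathbb C[q]$. Indeed, in a nontrivial relation among them, the terms of lowest order in $q$ would give a nontrivial relation among the cup product values of the $b_s$.

Hence $A\to QH^\sharp$ is injective, and the $\operatorname{ev}(b_s)$ form a $\mathbb C[q]$-basis of $QH^\sharp$. This proves both assertions of Theorem 1. ∎

## 3. Further consequences

Nothing in this section is needed for Theorem 1.

Sections 2.3 and 2.4 use only three things: the classical presentation, Lemma 2, and the fact that $\circ$ is a graded, commutative, associative, unital deformation of the cup product. They work equally well when $\mathbb C[q]$ is replaced by its quotient by a monomial ideal, since one simply considers the surviving monomials $q^d$. This gives unconditional results in the following two settings.

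### The finite flag manifold

For $F_n$, the analogue of (H) is a theorem [FP]. Put $y_n=0$ and $q_n=0$. Lemma 2 holds with the same proof, with $i<n$ in (b). In Proposition 3, edge $n$ is always cut. When $Q_n=0$, the polynomial $P$ is the characteristic polynomial of the open Toda matrix. We recover the presentation of Givental and Kim [GK], [CF]:
$$QH^*(F_n)\cong\mathbb C[X_1,\dots,X_n,Q_1,\dots,Q_{n-1}]\big/\big(P_n^k|_{Q_n=0}:0\le k<n\big).$$

### The rings of Mare and Mihalcea

We recall their construction in type A, writing $q_n$ for their $q_0$. Let $\partial_k$ be the divided difference operator on $H^*(Fl)$. It is push-forward followed by pull-back along the $\mathbb P^1$-bundle that forgets $W_k$. From curve neighborhoods, [MM] obtain the operators
$$\Lambda_i(v)=y_iv+\sum_\alpha d_i(\alpha)\,q^{d(\alpha)}\,\partial_{s_\alpha}(v).$$
Here $\alpha^\vee=\sum_kd_k(\alpha)\alpha_k^\vee$, and $\alpha$ runs over the positive real affine roots with $\ell(s_\alpha)=2\sum_kd_k(\alpha)-1$. The operator $\partial_{s_\alpha}$ is the composite of the $\partial_k$ along a reduced word for $s_\alpha$. It therefore involves only those $k$ with $d_k(\alpha)>0$.

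They prove that there are graded, commutative, associative, unital deformations of the cup product on

- $R_1=H^\sharp\otimes\mathbb C[q]/(q_1\cdots q_n)$, with $y_i\circ v=\Lambda_i(v)$;
- $R_2=H^*(F_n)\otimes\mathbb C[q]$, with $x_i\circ v=(\Lambda_i-\Lambda_{i-1})(v)$.

Here $H^*(F_n)$ is the subalgebra of $H^*(Fl)$ generated by the $x_i$. See [MM, Theorem 1.1, Corollary 1.2 and the paragraph following it]. We use only this construction, which precedes their treatment of the Toda lattice.

**Corollary 4.** *Unconditionally,*
$$R_1\cong\mathbb C[Y,Q]/(P_n^0,\dots,P_n^{n-1},\,Q_1\cdots Q_n),\qquad R_2\cong\mathbb C[X,Q]/(P_n^0,\dots,P_n^{n-1}),$$
*where the $X_i$ are independent variables in the second formula.*

The second presentation was predicted in [GO, §4] and is the type A case of [MM, Theorem 1.3].

*Proof.* It suffices to check Lemma 2 for classes in these rings. Part (b) follows from $\Lambda_i(y_j)=y_iy_j+\delta_{ij}q_i$.

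For (a), let $u\in H_J$ belong to the ring, and work modulo $(q_j:j\in J)$. Only the $\partial_k$ with $k\notin J$ survive in the $\Lambda_i$. By the projection formula, these commute with cup product by $u$. Each ring is generated over $\mathbb C[q]$ by classes of degree one, because it is graded and this holds at $q=0$. So cup product by $u$ commutes with every quantum multiplication, and
$$v\circ u=v\circ(u\cdot1)=u\cdot(v\circ1)=uv.\qquad∎$$

### The differential operator formula

The auxiliary formula of [GO, Proposition 2.3] also follows. Assume (H), and put $D_i=1+Q_i\,\partial^2/\partial X_i\partial X_{i+1}$. The formula states that, for $S\subset\mathbb Z/n$,
$$\operatorname{ev}\Big(D_n\cdots D_1\prod_{i\in S}X_i\Big)=\prod_{i\in S}x_i .$$
The polynomial on the left is $P_S$ at $\mu=0$, where $S$ is viewed as an induced subgraph of the cycle.

Repeat the proof of Proposition 3 for $P_S$, which factors as $\prod_BP_{B\cap S}$. Short paths contained in $S$ act by cup product, and one-vertex paths outside $S$ contribute 1. Every other path contributes a factor of degree $|B\cap S|<2(|B|-1)$. So no $q^d$ with $d\ne0$ occurs, and $\operatorname{ev}(P_S)=\prod_{i\in S}(\mu+x_i)$. Setting $\mu=0$ gives the formula.
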